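# A short proof of joint ergodicity for variable polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koutsogiannis proved that multiple ergodic averages along good and "super nice" variable polynomials converge to the product of the integrals. We give a short, self-contained proof that uses no uniformity seminorms, nilmanifolds or degree lowering. Of super niceness we need only that the coefficients are bounded. We also obtain his companion theorem on arithmetic progressions under this weaker assumption.

## 1. Introduction

Furstenberg's proof of Szemerédi's theorem [9] introduced the averages
$$\frac1N\sum_{n=1}^N T^{a_1(n)}f_1\cdots T^{a_\ell(n)}f_\ell$$
with $a_i(n)=in$. Here the $f_i$ are bounded functions on a *system* $(X,\mathcal B,\mu,T)$, that is, a standard probability space with an invertible measure preserving map. For weakly mixing $T$ the averages converge in $L^2$ to the product of the integrals, and Bergelson [2] extended this to essentially distinct integer polynomials. Karageorgos and Koutsogiannis [12] obtained the same limit in every ergodic system for integer parts of strongly independent real polynomials. Frantzikinakis asked what happens when the polynomials change with $N$.

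**Definition 1.1** ([7]). A sequence $(p_{1,N},\dots,p_{\ell,N})_N$ of $\ell$-tuples of real polynomials is *good* if the degrees are bounded and, for every $\xi\in\mathbb R^\ell\setminus\{0\}$,
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N e^{2\pi i(\xi_1p_{1,N}(n)+\dots+\xi_\ell p_{\ell,N}(n))}=0 .$$

Examples are $(n/N^a,n/N^b)$ and $(n/N^a,\dots,n^\ell/N^a)$, where $0<a<b<1$.

**Problem 1** ([7, Problem 10]). For a good sequence and an ergodic system, do the averages
$$A_N(f_1,\dots,f_\ell):=\frac1N\sum_{n=1}^N T^{[p_{1,N}(n)]}f_1\cdots T^{[p_{\ell,N}(n)]}f_\ell$$
always converge in $L^2$ to the product of the integrals?

The main theorem of Koutsogiannis [13] gives a positive answer for *super nice* sequences. These have bounded coefficients, and they satisfy further recursive conditions on the linear families produced by van der Corput differencing. His proof uses the Host–Kra structure theorem [11] and the Green–Tao equidistribution theorem [10].

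The other established route to such limit formulas is Frantzikinakis' criterion [8], surveyed in [14]. It is stated for sequences independent of $N$. It takes Host–Kra seminorm estimates as input and rests on the degree lowering method of Peluse and Prendiville.

We use neither route. We work with a tower of factors above the Kronecker factor, of the kind introduced by Furstenberg [9] and Zimmer [18]. The proof has two steps.

1. **The tower is characteristic.** We run Bergelson's PET induction [2] relative to a factor, as in [4], and treat rounding errors as in [6]. Polynomials are graded by growth instead of degree, as is done for tempered functions [3]. In the base case the differencing step depends on $N$. This replaces both the change of variables and the recursive conditions of [13].
2. **On the tower, eigenfunctions determine the limit.** Independence in a joining passes from each level to the next. This is a form of the quasi-disjointness of distal systems, due to Berg [1] and to Moreira, Richter and Robertson [16]. We give a short direct proof that avoids group extensions.

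### Notation

We write $Tf=f\circ T$, $e(t)=e^{2\pi it}$ and $\mathbb E_{n\le N}=\frac1N\sum_{n=1}^N$. The integer and fractional parts of $t$ are $[t]$ and $\{t\}$, taken coordinatewise for vectors. Suprema over functions range over functions bounded by $1$.

## 2. Main results

**Theorem 2.1.** *Let $(p_{1,N},\dots,p_{\ell,N})_N$ be good, with bounded coefficients. For every ergodic system and all $f_1,\dots,f_\ell\in L^\infty(\mu)$,*
$$\lim_{N\to\infty}A_N(f_1,\dots,f_\ell)=\prod_{i=1}^\ell\int f_i\,d\mu\qquad\text{in }L^2(\mu).$$

Bounded coefficients are part of the definition of super niceness, so this contains [13, Theorem 2.1]. It also contains [13, Theorem 1.2]. There, every non-trivial linear combination is non-constant, and its leading coefficient satisfies $a_N\to0$ and $N|a_N|\to\infty$. Goodness then follows by differencing down to a geometric sum.

The proof of Theorem 2.1 needs only the textbook facts recalled in Section 3.1. The next statement contains the companion result [13, Theorem 2.2].

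**Theorem 2.2.** *Let $(p_N)_N$ be good, with bounded coefficients. For every system, every $\ell$ and all $f_1,\dots,f_\ell\in L^\infty(\mu)$,*
$$\lim_{N\to\infty}\mathbb E_{n\le N}\prod_{i=1}^\ell T^{i[p_N(n)]}f_i=\lim_{N\to\infty}\mathbb E_{n\le N}\prod_{i=1}^\ell T^{in}f_i\qquad\text{in }L^2(\mu).$$

This limit depends on the nilfactors of the system. For this theorem alone we quote [10] and [11], as [13] does.

## 3. Some background material

### 3.1. Factors, eigenfunctions and joinings

A *factor* is a $T$-invariant sub-$\sigma$-algebra $\mathcal Y$. It has conditional measures $\mu_x$, which depend $\mathcal Y$-measurably on $x$ and satisfy $\mathbb E(f|\mathcal Y)(x)=\int f\,d\mu_x$ and $\mu_{Tx}=T_*\mu_x$ almost everywhere.

Call $g\in L^2$ *weakly mixing* if $\mathbb E_{m\le M}|\langle T^mg,g\rangle|\to0$. Such a function has integral $0$. By the spectral theorem and Wiener's lemma, the $L^2$ space of any factor is the closed span of its eigenfunctions and its weakly mixing functions.

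The eigenfunctions generate the *Kronecker factor*. In an ergodic system they are bounded, and they span a dense subspace of the $L^2$ space of this factor.

An *$m$-fold self-joining* is a probability measure on $X^m$ that is invariant under $T\times\dots\times T$ and has all marginals equal to $\mu$. Every sequence of these has a subsequence converging to a self-joining, in the sense that the integrals of all products $g_1\otimes\dots\otimes g_m$ of bounded functions converge. (Realize $X$ as a compact metric space, take a weak-$*$ limit, and use the fixed marginals to pass from continuous to bounded $g_i$.)

### 3.2. A tower of factors

Let $\mathcal Y$ be a factor. For $j\ge1$, the measure $\nu_j=\int\delta_x\otimes\mu_x^{\otimes j}\,d\mu(x)$ on $X\times X^j$ is invariant under the diagonal action of $T$. Call a function *basic* if it has the form
$$u(x)=\int K(x,y)\,\phi(y)\,d\mu_x^{\otimes j}(y),\tag{1}$$
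where $j\ge1$, the kernel $K\in L^\infty(\nu_j)$ is invariant, and $\phi$ is a bounded measurable function on $X^j$.

A product of basic functions is basic, by concatenating the variables $y$. The class is also closed under conjugation and $T^{\pm1}$, and it contains $L^\infty(\mathcal Y)$ (take $K=1$). Hence the basic functions generate a factor $\mathcal Y^+\supseteq\mathcal Y$, and their span is dense in $L^2(\mathcal Y^+)$.

**Lemma 3.1.** *If $f\in L^\infty(\mu)$ and $\mathbb E(f|\mathcal Y^+)=0$, then*
$$\lim_{M\to\infty}\frac1M\sum_{|m|\le M}\|\mathbb E(f\cdot T^m\bar f\,|\mathcal Y)\|_2=0.$$

*Proof.* The square of the $m$-th term is
$$\int f(x)\bar f(y)\cdot\bar f(T^mx)f(T^my)\,d\nu_1 .$$
By the mean ergodic theorem, the averages of these squares tend to $\int f(x)\bar f(y)K(x,y)\,d\nu_1$ for a bounded invariant $K$. This is the integral of $f$ against a basic function, so it vanishes. Cauchy–Schwarz finishes the proof. ∎

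Let $\mathcal D_0$ be the Kronecker factor, and put
$$\mathcal D_{s+1}=\mathcal D_s^+,\qquad\mathcal D=\bigvee_{s\ge0}\mathcal D_s .$$

## 4. Finding the characteristic factor

Fix a non-principal ultrafilter on $\mathbb N$. We write $\operatorname{Lim}$ for the limit in $N$ along it, and "most $N$" refers to a set belonging to it. A bounded sequence tends to $0$ if its limit along every such ultrafilter is $0$.

Let $\mathcal P$ be the vector space of sequences $q=(q_N)_N$ of real polynomials $q_N(t)=\sum_jc_{j,N}t^j$ with bounded degrees and bounded coefficients. For integers $d\ge0$ put
$$|q|_N=\max_j|c_{j,N}|N^j,\qquad\mathcal P_d=\{q\in\mathcal P:\operatorname{Lim}|q|_N/N^d<\infty\}.$$
The *order* of $q$ is the least $d$ with $q\in\mathcal P_d$. If $q\in\mathcal P_0$, there is a constant $C>0$ such that $|q_N|\le C$ on $[0,N]$ for most $N$.

Since constant terms are bounded, for $d\ge1$ we have $q\in\mathcal P_d$ if and only if $q'\in\mathcal P_{d-1}$. Write $(\sigma_hq)_N(t)=q_N(t+h)$. For $q\in\mathcal P_d$ and fixed $h\in\mathbb N$, Taylor's formula gives
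$$\sigma_hq-q\in\mathcal P_{d-1}\quad(d\ge1),\qquad\sigma_hq-q-hq'\in\mathcal P_{d-2}\quad(d\ge2).\tag{2}$$

For a finite set $Q\subset\mathcal P$ and $f\in L^\infty(\mu)$, define
$$\Lambda_Q(f)=\operatorname{Lim}\ \sup_{(f_q)}\ \mathbb E_{n\le N}\Big|\int f\prod_{q\in Q}T^{[q_N(n)]}f_q\,d\mu\Big| .$$
We call $f$ *$Q$-null* if $\Lambda_Q(f)=0$. When proving this we may assume $\|f\|_\infty\le1$.

**Remark 4.1.** Say that integers $b_N(n)$ are *close* to $q$ if $|b_N(n)-q_N(n)|$ is bounded by a constant for most $N$ and all $1\le n\le N$. If $f$ is $Q$-null and each of $b_1,\dots,b_J$ is close to a member of $Q$, then
$$\operatorname{Lim}\ \sup_{(f_j)}\ \mathbb E_{n\le N}\Big|\int f\prod_{j=1}^JT^{b_{j,N}(n)}f_j\,d\mu\Big|=0 .$$
Indeed, the errors $b_{j,N}(n)-[q_N(n)]$ take finitely many values. Bound each term by the sum over all possible values, absorb the resulting fixed powers of $T$ into the $f_j$, and multiply together the functions attached to the same $q$.

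Both inductions below use the following van der Corput inequality.

**Lemma 4.2.** *Let $\|f\|_\infty\le1$ and $r\in Q$, and let $k_N\in\mathbb N$ satisfy $\operatorname{Lim}k_N/N=0$. Put $m=m_N(n,h)=[r_N(n)]-[r_N(n+hk_N)]$ and*
$$\Gamma_h=\operatorname{Lim}\ \sup_{(f_q)}\ \mathbb E_{n\le N}\Big|\int f\cdot T^m\bar f\prod_{q\in Q\setminus\{r\}}T^{[q_N(n)]}f_q\cdot T^{[q_N(n+hk_N)]+m}\bar f_q\,d\mu\Big| .$$
*Then $\Lambda_Q(f)^2\le2\limsup_{H\to\infty}\mathbb E_{h\le H}\Gamma_h$.*

*Proof.* Fix $N$ and $(f_q)$, and let
$$v_n=z_n\,T^{-[r_N(n)]}\Big(f\prod_{q\ne r}T^{[q_N(n)]}f_q\Big).$$
For suitable scalars $|z_n|=1$, the average in the definition of $\Lambda_Q(f)$ equals $\int f_r\cdot\mathbb E_{n\le N}v_n\,d\mu$. It is therefore at most $\|\mathbb E_{n\le N}v_n\|_2$. Replace $v_n$ by $\mathbb E_{h\le H}v_{n+hk_N}$, apply Cauchy–Schwarz, expand, and shift $n$. This gives
$$\|\mathbb E_{n\le N}v_n\|_2^2\le\frac1H+2\,\mathbb E_{h\le H}\mathbb E_{n\le N}|\langle v_n,v_{n+hk_N}\rangle|+O\Big(\frac{Hk_N}N\Big).$$
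Composing with $T^{[r_N(n)]}$ turns the inner product into the integral in $\Gamma_h$, up to a unimodular factor. Take the supremum, then $\operatorname{Lim}$, and let $H\to\infty$. ∎

### 4.1. The base case

**Proposition 4.3.** *If $Q$ consists of $s$ elements of order $1$ and $\mathbb E(f|\mathcal D_s)=0$, then $f$ is $Q$-null.*

*Proof.* We use induction on $s$. For $s=0$ we have $\Lambda_\emptyset(f)=|\int f\,d\mu|=0$.

Let $s\ge1$. Choose $r\in Q$ such that $R_N:=|r|_N$ equals $\max_{q\in Q}|q|_N$ for most $N$. Set $k_N=\lceil N/R_N\rceil$, or $k_N=1$ if $R_N=0$. Since $r$ has order $1$,
$$\operatorname{Lim}R_N=\infty,\qquad\operatorname{Lim}k_N/N=0,\qquad\kappa:=\operatorname{Lim}k_NR_N/N\in[1,\infty).$$

For $q\in Q$ and most $N$, the polynomial $u\mapsto q_N(Nu)/R_N$ has coefficients in $[-1,1]$. Let $P_q$ be the coefficientwise limit. The polynomial $P_r$ has constant term $0$ and some coefficient $\pm1$, so $\rho:=-\kappa P_r'$ is a non-zero polynomial. For fixed $h$, the mean value theorem gives
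$$\operatorname{Lim}\ \max_{n\le N}\big|q_N(n+hk_N)-q_N(n)-h\kappa P_q'(n/N)\big|=0 .$$
In particular, for most $N$ and all $n\le N$,
$$|m_N(n,h)-h\rho(n/N)|\le2 .\tag{3}$$
So $m$ takes finitely many values, and both exponents attached to $q$ in $\Gamma_h$ are close to $q$.

Let $g_m=\mathbb E(f\cdot T^m\bar f\,|\mathcal D_{s-1})$. By induction, $f\cdot T^m\bar f-g_m$ is $(Q\setminus\{r\})$-null for each $m$. By Remark 4.1, these finitely many functions contribute nothing to $\Gamma_h$. Put
$$\psi(t)=\sum_{m\in\mathbb Z,\ |m-t|\le2}\|g_m\|_2 .$$
Using (3), we obtain
$$\Gamma_h\le\operatorname{Lim}\mathbb E_{n\le N}\,\psi(h\rho(n/N))=\int_0^1\psi(h\rho(u))\,du ,$$
where the equality holds because the integrand is a step function. For $t\ne0$, Lemma 3.1 gives
$$\mathbb E_{h\le H}\,\psi(ht)\le\frac{1+4/|t|}{H}\sum_{|m|\le H|t|+2}\|g_m\|_2\longrightarrow0 .$$
Since $\psi$ is bounded and $\rho$ has finitely many zeros, dominated convergence yields $\mathbb E_{h\le H}\Gamma_h\to0$. Now apply Lemma 4.2. ∎

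### 4.2. The general case

For Theorem 2.1 we need the next result only with $V=\mathcal P$.

**Proposition 4.4.** *Let $V$ be a subgroup of $\mathcal P$ closed under every $\sigma_h$. Suppose that $f$ is $Q$-null for every finite set $Q\subset V$ of elements of order $1$. Then $f$ is $Q$-null for every finite $Q\subset V\setminus\mathcal P_0$.*

*Proof.* We use induction on the largest order $d$ occurring in $Q$. Let $d\ge2$, choose $r\in Q$ of order $d$, and put
$$W=\{q-r:\ q\in Q\text{ has order }d\}\setminus\mathcal P_0 .$$
The *type* of $(Q,r)$ is $(w_d,\dots,w_1)$, where $w_j$ is the number of classes modulo $\mathcal P_{j-1}$ represented by elements of $W$ of order $j$. Types are well ordered lexicographically, and for fixed $d$ we use induction on the type.

By Remark 4.1 we may delete from $Q$ every $q\ne r$ with $q-r\in\mathcal P_0$. This does not change $W$. Apply Lemma 4.2 with $k_N=1$. All exponents in $\Gamma_h$, including $m$, are close to members of
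$$Q_h=(Q\setminus\{r\})\ \cup\ \{\,r+\sigma_h(q-r):\ q\in(Q\setminus\{r\})\cup\{0\}\,\}\subset V .$$
So it suffices to show that $f$ is $Q_h$-null for all large $h$.

By (2), the new elements behave as follows.

- If $q$ has order $d$, then $r+\sigma_h(q-r)\equiv q\pmod{\mathcal P_{d-1}}$, so this element has order $d$.
- If $q\in\mathcal P_{d-1}$, then $r+\sigma_h(q-r)\equiv q-hr'\pmod{\mathcal P_{d-2}}$. Since $r'$ has order $d-1$, so does this element, for all but at most one $h$.

Thus, for large $h$, the set $Q_h$ lies in $\mathcal P_d\setminus\mathcal P_0$, and its elements of order $d$ form $r+(W\cup\sigma_hW)$. If $W$ is empty, the induction on $d$ applies.

Otherwise choose $a\in W$ of least order, say $j$. The type of $(Q_h,r+a)$ is computed from $(W\cup\sigma_hW)-a$. By (2), adjoining $\sigma_hW$ to $W$ creates no new classes. Subtracting $a$ preserves the classes of order greater than $j$. It translates those of order $j$, sending exactly one of them to zero. So $w_d,\dots,w_{j+1}$ are unchanged and $w_j$ drops by one. The induction on the type applies. ∎

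**Corollary 4.5.** *Under the hypotheses of Theorem 2.1, if $\mathbb E(f_i|\mathcal D)=0$ for some $i$, then $A_N(f_1,\dots,f_\ell)\to0$ in $L^2(\mu)$.*

*Proof.* No non-trivial linear combination $q$ of $p_1,\dots,p_\ell$ lies in $\mathcal P_0$. Otherwise $|q_N|\le C$ on $[0,N]$ for infinitely many $N$. Then $\operatorname{Re}e(q_N(n)/(6C))\ge1/2$ for these $N$ and all $n\le N$, contradicting goodness.

By Propositions 4.3 and 4.4, $f_i$ is therefore null for $\{-p_i\}\cup\{p_j-p_i:j\ne i\}$. Write
$$\|A_N\|_2^2=\mathbb E_{n\le N}\int\overline{A_N}\,\prod_{j=1}^\ell T^{[p_{j,N}(n)]}f_j\,d\mu$$
and compose the $n$-th integrand with $T^{-[p_{i,N}(n)]}$. The functions $A_N$ are uniformly bounded, so Remark 4.1 gives $\operatorname{Lim}\|A_N\|_2=0$. The ultrafilter was arbitrary. ∎

## 5. Equidistribution

Let $\mathbf p_N=(p_{1,N},\dots,p_{\ell,N})$ be good. We first remove the integer parts in the standard way.

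**Lemma 5.1.** *If $\theta\in\mathbb R^\ell\setminus\mathbb Z^\ell$, then $\mathbb E_{n\le N}\,e(\theta\cdot[\mathbf p_N(n)])\to0$.*

*Proof.* We have $e(\theta\cdot[t])=e(\theta\cdot t)w(t)$, where $w(t)=e(-\theta\cdot\{t\})$ is Riemann integrable on $\mathbb R^\ell/\mathbb Z^\ell$. If $w$ is replaced by a trigonometric polynomial $\tilde w$, the averages tend to $0$ by goodness, because $\theta+k\ne0$ for all $k\in\mathbb Z^\ell$. By goodness and Weyl's criterion, $(\mathbf p_N(n))_{n\le N}$ equidistributes modulo $\mathbb Z^\ell$. So in the limit the replacement costs at most $\|w-\tilde w\|_1$, which can be made arbitrarily small. ∎

The next lemma takes the place of equidistribution on nilmanifolds.

**Lemma 5.2.** *Let $\pi:(\Omega,\lambda,S)\to(X,\mu,T)$ be a factor map, and regard factors of $X$ as factors of $\Omega$. Let $\mathcal Y\supseteq\mathcal D_0$ be a factor of $X$. If a factor $\mathcal A$ of $\Omega$ is independent of $\mathcal Y$, then it is independent of $\mathcal Y^+$.*

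*Proof.* It suffices to show that $\int gu\,d\lambda=\int g\,d\lambda\int u\,d\lambda$ when $u$ is basic, as in (1), and $g\in L^2(\mathcal A)$ is an eigenfunction or is weakly mixing.

If $g$ is an eigenfunction, then $\mathbb E(g|\mathcal B)$ is zero or an eigenfunction of $X$. It is thus $\mathcal Y$-measurable, and so $\mathbb E(g|\mathcal B)=\mathbb E(g|\mathcal Y)=\int g\,d\lambda$. This gives the identity.

Let $g$ be weakly mixing. The measure $\tilde\lambda=\int\delta_\omega\otimes\mu_{\pi\omega}^{\otimes j}\,d\lambda(\omega)$ on $\Omega\times X^j$ is invariant under $\tilde S=S\times T\times\dots\times T$. Under $\tilde\lambda$ the coordinate $y\in X^j$ is independent of $\mathcal A$, because its conditional law given $\omega$ is $\mathcal Y$-measurable. Hence
$$|\langle\tilde S^m(g\otimes\phi),g\otimes\phi\rangle|\le\|\phi\|_\infty^2\,|\langle S^mg,g\rangle| .$$
The right side has averages tending to $0$. By the mean ergodic theorem, $g\otimes\phi$ is orthogonal to all $\tilde S$-invariant functions. Since $K(\pi\omega,y)$ is invariant,
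$$\int gu\,d\lambda=\int g(\omega)\,\phi(y)\,K(\pi\omega,y)\,d\tilde\lambda=0 .\qquad∎$$

**Proposition 5.3.** *If the system is ergodic and $f_1,\dots,f_\ell\in L^\infty(\mathcal D)$, then $A_N(f_1,\dots,f_\ell)\to\prod_i\int f_i\,d\mu$ in $L^2(\mu)$.*

*Proof.* Let $\lambda_N$ be the average over $n,n'\le N$ of the images of $\mu$ under
$$x\mapsto\big(T^{[p_{1,N}(n)]}x,\dots,T^{[p_{\ell,N}(n)]}x,\ T^{[p_{1,N}(n')]}x,\dots,T^{[p_{\ell,N}(n')]}x\big).$$
This is a $2\ell$-fold self-joining, and
$$\int g_1\otimes\dots\otimes g_{2\ell}\,d\lambda_N=\int A_N(g_1,\dots,g_\ell)\,A_N(g_{\ell+1},\dots,g_{2\ell})\,d\mu .\tag{4}$$
Let $\lambda$ be any subsequential limit of $(\lambda_N)$.

If $Tg_i=e(\theta_i)g_i$ for each $i$, then
$$A_N(g_1,\dots,g_\ell)=\mathbb E_{n\le N}\,e(\theta\cdot[\mathbf p_N(n)])\cdot g_1\cdots g_\ell\longrightarrow\prod_{i=1}^\ell\int g_i\,d\mu .$$
Indeed, if $\theta\in\mathbb Z^\ell$, then all $g_i$ are constant by ergodicity. Otherwise some $g_i$ has integral $0$, and Lemma 5.1 applies. By (4) and density, the $2\ell$ coordinate copies of $\mathcal D_0$ are mutually independent under $\lambda$.

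Suppose that the copies of $\mathcal D_s$ are mutually independent. Replace them by copies of $\mathcal D_{s+1}$, one coordinate at a time. Each replacement preserves independence, by Lemma 5.2 with $\mathcal A$ the join of the current factors in the other coordinates. By induction on $s$ and a passage to the limit, the copies of $\mathcal D$ are mutually independent.

Since $\lambda$ was arbitrary, (4) tends to $\prod_{i=1}^{2\ell}\int g_i\,d\mu$ for all $g_i\in L^\infty(\mathcal D)$. Put $c=\prod_i\int f_i\,d\mu$. Taking $g_i=f_i$, with $g_{\ell+i}=1$ and then with $g_{\ell+i}=\bar f_i$, gives $\int A_N\,d\mu\to c$ and $\|A_N\|_2^2\to|c|^2$. Hence $\|A_N-c\|_2\to0$. ∎

## 6. Proof of main results

### 6.1. Proof of Theorem 2.1

By Corollary 4.5 and multilinearity, we may replace each $f_i$ by $\mathbb E(f_i|\mathcal D)$. This does not change the integrals, and Proposition 5.3 gives the limit. ∎

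### 6.2. Proof of Theorem 2.2

We quote three results, none of which was used above.

**(A)** (Host–Kra [11].) The averages $\mathbb E_{n\le N}\prod_iT^{in}f_i$ converge in $L^2$. In an ergodic system, define
$$\|f\|_{U^1}=\Big|\int f\,d\mu\Big|,\qquad\|f\|_{U^{s+1}}^{2^{s+1}}=\lim_{H\to\infty}\mathbb E_{h\le H}\|f\cdot T^h\bar f\|_{U^s}^{2^s}.$$
There is a factor $\mathcal Z$, an inverse limit of nilsystems, such that all these seminorms vanish when $\mathbb E(f|\mathcal Z)=0$.

**(B)** ([15], [17].) Let $F$ be continuous on a nilmanifold $G/\Gamma$. Every sequence $F(b^mx)$ has a mean, and it can be represented with $G$ connected and simply connected. For such $G$, the closure of an orbit $\{b^tx:t\in\mathbb R\}$ is a nilmanifold on which the flow is uniquely ergodic.

**(C)** (Green–Tao [10, Theorem 2.9].) Let $G$ be connected and simply connected, and fix $a\in G$, $\Phi\in C(G/\Gamma)$, $\delta>0$ and $D\in\mathbb N$. There are a constant $C$ and finitely many non-trivial continuous homomorphisms $\eta:G\to\mathbb R/\mathbb Z$ vanishing on $\Gamma$ with the following property. If a real polynomial $q$ of degree at most $D$ satisfies
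$$\Big|\mathbb E_{n\le N}\Phi(a^{q(n)}\Gamma)-\int\Phi\Big|>\delta,$$
then for one such $\eta$ we have $\eta(a^{q(n)})=\sum_j\beta_j\binom nj$ with $\|\beta_j\|_{\mathbb R/\mathbb Z}\le CN^{-j}$ for $j\ge1$.

We must show that the difference of the two averages tends to $0$. By ergodic decomposition we may assume that the system is ergodic.

**Step 1: $\mathcal Z$ is characteristic.** Let $\mathbb E(f|\mathcal Z)=0$, and let $c_1,\dots,c_s$ be distinct non-zero integers. For the family $\{c_1t,\dots,c_st\}$, Lemma 4.2 with $k_N=1$ and $r=c_st$ has
$$\Gamma_h\le\Lambda_{\{c_1t,\dots,c_{s-1}t\}}(f\cdot T^{-c_sh}\bar f).$$
By induction and Hölder's inequality, $\Lambda_{\{c_1t,\dots,c_st\}}$ is bounded by a constant multiple of $\|\cdot\|_{U^{s+1}}$. Therefore
$$\varepsilon(M):=\sup_{(f_i)}\mathbb E_{m\le M}\,\varphi(m)\to0,\qquad\text{where }\varphi(m)=\Big|\int f\prod_iT^{c_im}f_i\,d\mu\Big| .$$
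Translating the $f_i$ shows that $\varepsilon(M)$ bounds the average of $\varphi$ over any $M$ consecutive integers.

Let $r$ have order $1$, and take $k_N$ and $\rho$ from the proof of Proposition 4.3 for $Q=\{r\}$. Then
$$\mathbb E_{n\le N}\,\varphi([r_N(n)])=\mathbb E_{n\le N}\mathbb E_{h\le H}\,\varphi([r_N(n+hk_N)])+O(Hk_N/N).$$
By (3), for most $N$ the arguments in the inner average lie among $C'H$ consecutive integers, where $C'\in\mathbb N$ depends only on $\rho$. If $|\rho(n/N)|\ge\delta$, each occurs at most $1+4/\delta$ times, so the inner average is at most $C'(1+4/\delta)\,\varepsilon(C'H)$. Take $\operatorname{Lim}$, then let $H\to\infty$ and $\delta\to0$. Absorbing rounding errors as in Remark 4.1, we find that $f$ is $\{c_1r,\dots,c_sr\}$-null.

Let $d$ be the order of $p$; as in Corollary 4.5, $d\ge1$. Put $\partial=\sigma_1-\mathrm{id}$, and let $V$ be the group generated by $p,\partial p,\partial^2p,\dots$. By (2), $\partial^jp$ has order $\max(d-j,0)$. So modulo $\mathcal P_0$, the elements of $V$ of order $1$ are non-zero integer multiples of $r=\partial^{d-1}p$.

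Proposition 4.4 now applies to $V$. Arguing as in Corollary 4.5, we may replace each $f_i$ by $\mathbb E(f_i|\mathcal Z)$. We used only that $p\notin\mathcal P_0$, so this holds for both averages.

**Step 2: reduction to flows.** By approximation we may assume that $X$ is a nilsystem and the $f_i$ are continuous. It then suffices to prove, for sequences as in (B), that $\mathbb E_{n\le N}F(b^{[p_N(n)]}x)$ tends to the mean of $F(b^mx)$.

Take $G$ connected and simply connected. Let $\chi:\mathbb R/\mathbb Z\to[0,1]$ be continuous with $\chi(0)=0$. The function $(t,y)\mapsto\chi(t)F(b^{-\{t\}}y)$ is continuous on $\mathbb R/\mathbb Z\times G/\Gamma$. So by (B) and a change of base point,
$$\phi(t):=\chi(t)F(b^{[t]}x)$$
has the form $\Phi(a^t\Gamma)$ on another nilmanifold, where the orbit is dense and $\int\Phi$ is the mean of $\phi$. The values $p_N(n)$ equidistribute modulo $1$, and $\int\chi$ can be arbitrarily close to $1$. It therefore suffices to show that $\mathbb E_{n\le N}\,\phi(p_N(n))\to\int\Phi$.

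**Step 3: equidistribution.** Suppose that these averages stay away from $\int\Phi$ along a subsequence, and apply (C). Each $\eta$ satisfies $\eta(a^t)=\alpha t\bmod1$, with $\alpha\ne0$ by density. The coefficients of $p_N$ are bounded. After passing to a further subsequence and multiplying $\alpha$ by $D!$, we thus have
$$\alpha p_N(n)=R(n)+P(n/N)+o(1)$$
uniformly in $n\le N$, with fixed $R\in\mathbb Z[t]$ and $P\in\mathbb R[t]$. For rational $\beta\ne0$, goodness and the periodicity of $e(\beta R(n))$ give
$$\Big(\lim_{N\to\infty}\mathbb E_{n\le N}\,e(\beta R(n))\Big)\int_0^1e(\beta P(u))\,du=0 .\tag{5}$$

The integral is analytic in $\beta$ and equals $1$ at $0$, so it has finitely many zeros in $[0,1]$. Hence $R$ permutes the residues modulo every large prime, and $R(t+1)-R(t)$ has no root modulo such a prime. A non-constant integer polynomial has roots modulo infinitely many primes, so $R$ has degree $1$.

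After adjusting $\alpha$ and $P$, we may assume that $R(n)=n$. Then (5) for integers $\beta\ne0$ says that $P$ maps Lebesgue measure on $[0,1]$ to the uniform measure modulo $1$. Since $\phi$ is uniformly continuous, the function
$$L(v)=\lim_{N\to\infty}\mathbb E_{n\le N}\,\phi((n+v)/\alpha)$$
is continuous and $1$-periodic. Splitting $[1,N]$ into intervals on which $P(n/N)$ is almost constant gives, along our subsequence,
$$\mathbb E_{n\le N}\,\phi(p_N(n))\longrightarrow\int_0^1L(P(u))\,du=\int_0^1L(v)\,dv=\int\Phi .$$
This is a contradiction. ∎

### 6.3. Closing comments and problems

The last case in Step 3 cannot be omitted. The sequence $p_N(n)=n+n/N$ is good, although its leading coefficient is within $1/N$ of an integer.

Section 5 does not use the bound on the coefficients. We have not settled Problem 1 for unbounded coefficients, but Proposition 5.3 shows that it is equivalent to the following question.

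**Problem 2.** Does the conclusion of Corollary 4.5 hold for every good sequence in every ergodic system?
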